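\documentclass[12pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Toric Generators of Complex Cobordism with Picard Number at Most Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Wilfong and of Solomadin and Ustinovskiy, the complex cobordism ring has polynomial generators represented by smooth projective toric varieties. Their constructions use long sequences of blow-ups and give no uniform bound on the Picard number. We show that no blow-ups are needed: in every complex dimension $n\ge3$, each possible Milnor genus is attained by a toric tower of two projective bundles over $\CP^1$. Hence there is always a toric generator of Picard number at most three. This bound is optimal in every odd dimension not of the form $2^e-1$. We also show that Picard number two suffices in a set of even dimensions of lower relative density at least $1-\log2$.
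\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Milnor and Novikov identifies the complex cobordism ring $\Omega_*^U$ with $\Z[\alpha_1,\alpha_2,\ldots]$, with one generator in each complex dimension (see \cite{Stong}). The traditional generators are integer linear combinations of projective spaces and Milnor hypersurfaces. Buchstaber and Ray \cite{BR} showed that combinations of smooth projective toric varieties can be used instead, and L\"u and Panov \cite{LP} did the same with projectivized sums of line bundles over projective spaces. It is harder to represent $\alpha_n$ by one connected variety. Johnston \cite{Johnston} accomplished this by repeatedly blowing up projective space.

Wilfong \cite{Wilfong} conjectured that $\alpha_n$ can be represented by one smooth projective \emph{toric} variety. He proved this when $n$ is odd or $n+1$ is a prime power, and verified it for $n\le100\,001$. Solomadin and Ustinovskiy \cite{SU} then proved the conjecture in all dimensions. Both proofs start from a tower of projective bundles and correct one characteristic number by a long sequence of equivariant blow-ups. Each blow-up adds a ray to the fan and raises the Picard number by one, and neither proof bounds the number of steps independently of $n$. For instance, the generator of dimension $43$ worked out in \cite[Section 4]{Wilfong} has Picard number greater than $5\cdot10^9$. Wilfong ends his paper by asking for simpler generators, and he proposes the varieties of Picard number two and three as places to look.

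This paper shows that those varieties suffice. Let $\rho(n)$ be the least Picard number of a smooth projective toric variety whose class can be chosen as $\alpha_n$. Equivalently, $n+\rho(n)$ is the least number of rays in the fan of a toric generator.

\begin{thm}\label{A}
For every $n\ge1$ we have $\rho(n)\le3$. More precisely, if $n\ge3$, then every class in $\Omega^U_{2n}$ is congruent modulo decomposable elements to the class of a smooth projective toric variety of Picard number three.
\end{thm}

The constant cannot be lowered, and $\rho(n)$ can be found exactly for all odd $n$.

\begin{thm}\label{B}
We have $\rho(n)=1$ if and only if $n+1$ is prime. Suppose $n+1$ is composite. If $n+1$ is a power of two, then $\rho(n)=2$. If $n$ is any other odd number, or if $n$ is a power of two, then $\rho(n)=3$.
\end{thm}

Even dimensions behave differently.

\begin{thm}\label{C}
Among the positive even integers, those $n$ with $\rho(n)=2$ have lower density at least $1-\log2=0.3068\ldots$.
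\end{thm}

All three results are proved by studying a single characteristic number.

\begin{defn}
The \emph{Milnor genus} of a closed stably complex manifold $M^{2n}$ with Chern roots $x_k$ is $s_n[M]=\langle\sum_kx_k^n,[M]\rangle$. Put $g_n=p$ if $n+1$ is a power of the prime $p$, and $g_n=1$ if $n+1$ is not a prime power.
\end{defn}

The theorem of Milnor and Novikov says that $s_n$ maps $\Omega^U_{2n}$ onto $g_n\Z$, and that its kernel consists of the decomposable elements \cite{Stong}. In particular, $[M]$ can be chosen as $\alpha_n$ exactly when $s_n[M]=\pm g_n$.

Section 2 introduces a family of toric varieties containing Wilfong's towers, and expresses their Milnor genera through one symmetric polynomial $F$ and its partial derivatives. Section 3 proves Theorem \ref{A} by finding an integer point at which the greatest common divisor of these polynomials divides $g_n$. Section 4 proves Theorem \ref{B} using parity and positivity. Section 5 proves Theorem \ref{C} by solving $F=1$ with the help of known results on the Hilbert--Kamke problem. Section 6 describes what is left open.

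\section{Toric Varieties and Their Milnor Genera}

For a vector bundle $E$, let $\PP(E)$ denote the bundle of lines in $E$. If $E$ is a sum of at least two line bundles over a smooth projective toric variety $B$, then $\PP(E)$ is a smooth projective toric variety whose Picard number exceeds that of $B$ by one \cite[Section 7.3]{CLS}. The only smooth projective toric $n$-fold of Picard number one is $\CP^n$, and the next case is also classified.

\begin{thm}[Kleinschmidt \cite{Kl}]\label{Klein}
Every smooth projective toric variety of Picard number two is isomorphic to a bundle $\PP(\OO(a_1)\oplus\cdots\oplus\OO(a_d))$ over $\CP^m$, for some $m\ge1$, $d\ge2$ and $a\in\Z^d$.
\end{thm}

Throughout the paper, $m\ge1$ is the dimension of a base, $d\ge2$ is the rank of a bundle over it, and
\[
n=m+d-1,\qquad N=n+1=m+d.
\]
Let $h_j$ be the complete homogeneous symmetric polynomial of degree $j$, so that $\sum_jh_j(a)t^j=\prod_i(1-a_it)^{-1}$. Define
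\[
F(a)=F_{m,d}(a_1,\ldots,a_d)=\sum_{i=1}^dh_m(a_i-a_1,\ldots,a_i-a_d).
\]
This is a symmetric form of degree $m$ with integer coefficients. It is unchanged when the same constant is added to all variables. We write $\partial_iF$ for $\partial F/\partial a_i$. The next lemma is the usual Segre class computation (cf.\ \cite{SU}).

\begin{lem}\label{push}
Let $L_1,\ldots,L_d$ be line bundles over a smooth projective variety $B$ of dimension $m$, with first Chern classes $\ell_1,\ldots,\ell_d$, and let $E=\bigoplus_iL_i$. Then
\[
s_n[\PP(E)]=\langle F(\ell_1,\ldots,\ell_d),[B]\rangle.
\]
In particular, the variety in Theorem \ref{Klein} has Milnor genus $F(a)$.
\end{lem}

\begin{proof}
Let $\pi\colon\PP(E)\to B$ be the projection and $\xi=c_1(\OO_{\PP(E)}(1))$. The stable Chern roots of $\PP(E)$ are those of $B$ together with the classes $\xi+\ell_i$. The roots of $B$ contribute nothing to $s_n$, because $n>m$. The Segre formula states that $\pi_*(\xi^n)$ is the part of $c(E)^{-1}$ lying in $H^{2m}(B)$, namely $h_m(-\ell_1,\ldots,-\ell_d)$. Replacing $E$ by $E\otimes L_i^{-1}$ leaves $\PP(E)$ unchanged and replaces $\xi$ by $\xi+\ell_i$. Therefore $\pi_*((\xi+\ell_i)^n)=h_m(\ell_i-\ell_1,\ldots,\ell_i-\ell_d)$. Now sum over $i$.
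\end{proof}

\begin{defn}
Let $m,d\ge2$, let $a,b\in\Z^d$, and let $c\in\Z$. Let $B$ be the bundle $\PP(\OO(-c)\oplus\OO^{\oplus(m-1)})$ over $\CP^1$. Put $x=c_1(\OO_B(1))$, and let $y\in H^2(B)$ be the pullback of the positive generator of $H^2(\CP^1)$. Define
\[
X_{m,d}(a,b,c)=\PP(L_1\oplus\cdots\oplus L_d),
\]
where $L_i$ is the line bundle on $B$ with $c_1(L_i)=a_ix+b_iy$.
\end{defn}

This is a smooth projective toric variety of dimension $n$ and Picard number three. Its polytope is combinatorially a product of simplices of dimensions $1$, $m-1$ and $d-1$.

\begin{prop}\label{sn}
The Milnor genus of $X_{m,d}(a,b,c)$ is
\[
s_n[X_{m,d}(a,b,c)]=cF(a)+\sum_{i=1}^db_i\,\partial_iF(a).
\]
\end{prop}

\begin{proof}
In $H^*(B)$ we have $y^2=0$ and $x^m=cx^{m-1}y$, and $\langle x^{m-1}y,[B]\rangle=1$. Taylor's formula gives $F(ax+by)=F(a)x^m+\sum_ib_i\,\partial_iF(a)\,x^{m-1}y$. Apply Lemma \ref{push}.
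\end{proof}

The idea of placing $\CP^1$ at the bottom of the tower to obtain a linear parameter is taken from Wilfong. His varieties $Y_n^\varepsilon$ are the case where $m=\varepsilon$, $b=0$ and $a_2=\cdots=a_d=0$. Allowing general $a$ and $b$ lets us form integer linear combinations inside one connected variety.

Two descriptions of $F$ will be needed. For the first, let $\psi_j(a)=\sum_ia_i^j$, with $\psi_0=d$, and let $\Psi=(\psi_1,\ldots,\psi_m)$. For a partition $\lambda$ with $k_j$ parts equal to $j$, write $z_\lambda=\prod_jj^{k_j}k_j!$ and $P_\lambda=\prod_jP_j^{k_j}$.

\begin{lem}\label{power}
Put $w_j=(-1)^jj\binom nj$. Then $F=\Phi\circ\Psi$, where
\begin{equation}\label{Phi}
\Phi(P_1,\ldots,P_m)=(-1)^m\sum_{\lambda\vdash m}\Bigl(d+\sum_jk_jw_j\Bigr)\frac{P_\lambda}{z_\lambda}.
\end{equation}
If $m\ge2$, then $\Phi=\kappa P_m+G(P_1,\ldots,P_{m-1})$ with $\kappa=\frac dm\bigl(\binom n{m-1}+(-1)^m\bigr)>0$.
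\end{lem}

\begin{proof}
We have
\[
\prod_{i=1}^d\bigl(1-(u-a_i)t\bigr)^{-1}=\sum_{k\ge0}(-1)^kh_k(a)\,t^k(1-ut)^{-d-k}.
\]
Take the coefficient of $t^m$ and sum over $u=a_1,\ldots,a_d$. This gives
\begin{equation}\label{psih}
F=\sum_{j=0}^m(-1)^{m-j}\binom nj\psi_j\,h_{m-j}.
\end{equation}
The standard expansion $h_k=\sum_{\lambda\vdash k}\psi_\lambda/z_\lambda$ \cite[Section I.2]{Mac} implies $\psi_jh_{m-j}=\sum_{\lambda\vdash m}jk_j\psi_\lambda/z_\lambda$ for $j\ge1$, and \eqref{Phi} follows. The value of $\kappa$ comes from $\lambda=(m)$ and the identity $m\binom nm=d\binom n{m-1}$.
\end{proof}

The second description concerns the vectors $\mathbf 1_r=(1,\ldots,1,0,\ldots,0)\in\Z^d$ with $r$ ones. Binomial coefficients are regarded as polynomials in their upper entry.

\begin{lem}\label{values}
For $0\le r\le d$ and $1\le r\le d$ respectively,
\begin{align}
F(\mathbf 1_r)&=-(m-1)N\binom{-r}{m}-\sum_{i=2}^m(m+1-i)\binom Ni\binom{-r}{m+1-i},\label{val}\\
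\partial_1F(\mathbf 1_r)=\frac mrF(\mathbf 1_r)&=(m-1)N\binom{-r-1}{m-1}+\sum_{i=2}^mm\binom Ni\binom{-r-1}{m-i}.\label{der}
\end{align}
Suppose $d\ge m$. Then the ideal of $\Z$ generated by the values \eqref{val} contains $(m-1)N$ and $(m+1-i)\binom Ni$ for $2\le i\le m$. The ideal generated by the values \eqref{der} contains $m\binom Ni$ for $2\le i\le m$.
\end{lem}

\begin{proof}
The definition of $F$ gives
\[
F(\mathbf 1_r)=r\binom{N-r-1}m+(d-r)\binom{-r}m.
\]
Expand $\binom{N-r-1}m=\sum_{i=0}^m\binom Ni\binom{-r-1}{m-i}$. Since $r\binom{-r-1}m=(m+r)\binom{-r}m$, the term $i=0$ combines with $(d-r)\binom{-r}m$ to give $N\binom{-r}m$. To the other terms apply
\[
r\binom{-r-1}j=-(j+1)\binom{-r}{j+1}.
\]
This proves \eqref{val}. Euler's identity and symmetry give $r\,\partial_1F(\mathbf 1_r)=mF(\mathbf 1_r)$, and the same binomial identity then yields \eqref{der}.

If $f(u)=\sum_{j=0}^k\gamma_j\binom uj$ with $\gamma_j\in\Z$, then the $(k+1)$st difference of $f$ vanishes. Hence the ideal generated by the values of $f$ at $k+1$ consecutive integers contains all of $f(\Z)$. It therefore contains each $\gamma_j$, which is the $j$th difference of $f$ at $0$. Apply this to \eqref{val} with $k=m$ and to \eqref{der} with $k=m-1$.
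\end{proof}

\section{Generators of Picard Number Three}

In this section $N\ge5$, and we take
\[
m=\lfloor N/2\rfloor,\qquad d=\lceil N/2\rceil.
\]
By Proposition \ref{sn}, we need a point $a$ at which the greatest common divisor of $F,\partial_1F,\ldots,\partial_dF$ divides $g_n$. The first lemma shows that this can be arranged one prime at a time.

\begin{lem}\label{local}
The ideal $I\subseteq\Z$ generated by the values \eqref{val} and \eqref{der} contains $g_n$.
\end{lem}

\begin{proof}
By Lemma \ref{values}, $I$ contains $(m-1)N$ and
\[
m\binom Ni-(m+1-i)\binom Ni=(i-1)\binom Ni\qquad(2\le i\le m).
\]
For each prime $p$ we find one of these numbers whose $p$-adic valuation is at most $v_p(g_n)$.

Suppose $p\nmid N$. If $p\nmid m-1$, use $(m-1)N$. If $m\equiv1\pmod p$, use $\binom N2$. It equals either $m(2m-1)$ or $mN$, so it is prime to $p$.

Suppose $p\mid N$ but $N$ is not a power of $p$. Let $q$ be the largest power of $p$ dividing $N$. Then $2\le q\le m$, and by Lucas's theorem $(q-1)\binom Nq\equiv-N/q\not\equiv0\pmod p$.

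Finally, suppose $N=p^e$. If $e=1$, then $\binom N2$ has valuation one. If $e\ge2$, take $i=p^{e-1}$, so that $2\le i\le m$. Then $(i-1)\binom Ni=p(i-1)\binom{N-1}{i-1}$ has valuation one, again by Lucas's theorem.
\end{proof}

To treat all primes together, we need the polynomials themselves to be coprime.

\begin{lem}\label{sqfree}
The polynomials $F,\partial_1F,\ldots,\partial_dF$ have no nonconstant common factor.
\end{lem}

\begin{proof}
By Lemma \ref{power}, for $a\in\mathbb C^d$ we have $\partial_iF(a)=Q_a(a_i)$, where
\[
Q_a(u)=\sum_{j=1}^mj\,\frac{\partial\Phi}{\partial P_j}(\Psi(a))\,u^{j-1}.
\]
This polynomial has degree $m-1$ and leading coefficient $m\kappa\ne0$. If all $\partial_iF(a)$ vanish, then $a$ has at most $m-1<d$ distinct coordinates. Thus the zero set of a nonconstant common factor lies in the union of the hyperplanes $a_i=a_j$, and the factor is divisible by some $a_i-a_j$.

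A linear form dividing $F$ and all of its partial derivatives divides $F$ twice. By symmetry, $\prod_{i<j}(a_i-a_j)^2$ then divides $F$. Since $\kappa\neq0$ and $d\ge m$, the form $F$ is nonzero, so $d(d-1)\le m\le d$. This is impossible because $d\ge3$.
\end{proof}

The passage from coprime polynomials to coprime values is a known principle, associated with Schinzel, Ekedahl and Poonen; see \cite{BD,Poonen}. We include a short proof of the version needed here.

\begin{lem}\label{coprime}
Suppose $f_1,\ldots,f_s\in\Z[x_1,\ldots,x_k]$ are not all zero and have no nonconstant common factor. There is an integer $K\ge1$ with the following property. For every positive multiple $M$ of $K$, every $a^0\in\Z^k$ and every nonzero $g\in\Z[x_1,\ldots,x_k]$, there is $a\equiv a^0\pmod M$ such that $g(a)\ne0$ and every prime dividing all $f_i(a)$ divides $M$.
\end{lem}

\begin{proof}
Use induction on $k$. For $k=0$, take $K=\gcd(f_1,\ldots,f_s)$.

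For $k\ge1$, write $x'=(x_1,\ldots,x_{k-1})$ and view the $f_i$ as polynomials in $x_k$, of degree at most $D$. Their coefficients, taken all together, have no nonconstant common factor in $\Z[x']$. Let $K'$ be the integer that the inductive hypothesis gives for these coefficients, and put $K=D!\,K'$. By Gauss's lemma the $f_i$ are coprime in $\Q(x')[x_k]$. Clearing denominators in a B\'ezout identity gives a nonzero $R\in\Z[x']$ in the ideal $(f_1,\ldots,f_s)$.

Given $M$, $a^0$ and $g$, let $g_0(x')$ be a nonzero coefficient of $g$. By induction, choose $a'$ in the prescribed class modulo $M$ such that $R(a')g_0(a')\ne0$ and every prime dividing all coefficients of all $f_i(a',x_k)$ divides $M$. Consider the finitely many primes $p\mid R(a')$ with $p\nmid M$. For each of them, some $f_i(a',x_k)$ is nonzero modulo $p$. Since $p>D$, it has a nonroot modulo $p$. By the Chinese remainder theorem, infinitely many $a_k\equiv a_k^0\pmod M$ reduce to all of these nonroots. Choose one with $g(a',a_k)\ne0$. A prime dividing every $f_i(a',a_k)$ divides $R(a')$, and so by construction it divides $M$.
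\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $n\le2$, the variety $\CP^n$ is a generator. For $n\ge3$ we must realize every multiple of $g_n$ as a Milnor genus. If $n=3$, then $F_{2,2}=2(a_1-a_2)^2$, so $X_{2,2}((1,0),0,c)$ has Milnor genus $2c=cg_3$.

Let $n\ge4$. By Lemma \ref{sqfree}, we may apply Lemma \ref{coprime} to $F,\partial_1F,\ldots,\partial_dF$ and obtain an integer $K$. For each prime $p\mid K$, Lemma \ref{local} provides $r_p$ such that $F(\mathbf 1_{r_p})$ or $\partial_1F(\mathbf 1_{r_p})$ has $p$-adic valuation at most $v_p(g_n)\le1$. Choose $a^0$ with $a^0\equiv\mathbf 1_{r_p}\pmod{p^2}$ for all $p\mid K$. Let $a$ be given by Lemma \ref{coprime} with $M=K^2$ and $g=1$, and put
\[
\delta=\gcd\bigl(F(a),\partial_1F(a),\ldots,\partial_dF(a)\bigr).
\]
Every prime $p$ dividing $\delta$ divides $K$, and the congruence modulo $p^2$ shows that $v_p(\delta)\le v_p(g_n)$. Hence $\delta\mid g_n$. By Proposition \ref{sn} and B\'ezout's identity, every multiple of $g_n$ equals $s_n[X_{m,d}(a,b,c)]$ for some $b\in\Z^d$ and $c\in\Z$.
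\end{proof}

\begin{example}
For $n=5$, take $m=d=3$ and $a=(1,0,0)$. Here $F=9\psi_3-9\psi_1\psi_2+2\psi_1^3$, so $F(a)=2$ and $\partial_2F(a)=-3$. The variety $X_{3,3}(a,(0,1,0),1)$ has Milnor genus $-1$ and represents $\alpha_5$.
\end{example}

\begin{example}
The first even $n$ for which $n+1$ is not a prime power is $14$. Values of $m$ other than $\lfloor N/2\rfloor$ may also work, and we take $m=5$, $d=10$ and $a=(1,1,-1,0,\ldots,0)$. At this point $(h_0,\ldots,h_5)=(1,1,2,2,3,3)$ and $(\psi_1,\ldots,\psi_5)=(1,3,1,3,1)$. Formula \eqref{psih} gives $F(a)=-807$ and $\partial_{10}F(a)=-3145$. Since $175\cdot3145-682\cdot807=1$, the variety $X_{5,10}(a,(0,\ldots,0,-175),682)$ represents $\alpha_{14}$. Its fan has $17$ rays.
\end{example}

\section{Dimensions in Which Picard Number Three Is Necessary}

By Theorem \ref{Klein} and Lemma \ref{push}, a generator of Picard number two exists exactly when $F_{m,d}(a)=\pm g_n$ has an integer solution with $m+d=N$. The size of $F$ is an obstruction when $m$ is even, and its parity can be an obstruction when $m$ is odd.

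\begin{lem}\label{evenm}
Let $m$ be even and $a\in\Z^d$. Then either $F(a)$ is even or $F(a)\ge N$.
\end{lem}

\begin{proof}
If $d=2$, then $F(a)=2(a_1-a_2)^m$. If all $a_i$ are equal, then $F(a)=0$. Assume that neither holds.

For even $m$, the form $h_m$ is positive definite \cite{Hunter}. Indeed, $m!\,h_m(u)$ is the expected value of $(\sum_ju_jZ_j)^m$, where the $Z_j$ are independent standard exponential random variables. Thus each of the $d$ summands defining $F(a)$ is a positive integer. Since $d\ge3$, either the largest or the smallest coordinate $a_i$ differs from at least two other coordinates. For this $i$, the nonzero differences $a_i-a_j$ all have the same sign, so the $i$th summand is at least $h_m(1,1)=m+1$. Therefore $F(a)\ge(m+1)+(d-1)=N$.
\end{proof}

\begin{lem}\label{oddm}
Let $m$ be odd, and suppose that $n$ is odd or a power of two. Then $F(a)$ is even for every $a\in\Z^d$.
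\end{lem}

\begin{proof}
If $a$ has $r$ odd coordinates, then $F(a)\equiv F(\mathbf 1_r)\pmod2$. In \eqref{val}, the factor $m-1$ is even, and so is $m+1-i$ for even $i$. The remaining terms have $i$ odd and $3\le i\le N-2$. For these, $\binom Ni$ is even by Lucas's theorem, both when $N$ is even and when $N=2^e+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The Milnor genus of $\CP^n$ is $N$, which equals $g_n$ exactly when $N$ is prime. This proves the first claim. Let $N$ be composite. If $N$ is a power of two, then $F_{n-1,2}(1,0)=2=g_n$, so $\rho(n)=2$. (This generator is the blow-up of $\CP^n$ at a point.) In the other two cases $g_n$ is odd and less than $N$. Lemmas \ref{evenm} and \ref{oddm} then exclude Picard number two, and Theorem \ref{A} gives $\rho(n)=3$.
\end{proof}

\section{Generators of Picard Number Two in Even Dimensions}

For many even $n$ the equation $F(a)=1$ can be solved. We first solve it over each ring $\Z_p$ of $p$-adic integers, and then pass to $\Z$ by prescribing the power sums of $a$.

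\begin{defn}
Let $n$ be even. A prime $m\ge5$ is \emph{admissible} for $n$ if the following hold, with $N=n+1$ and $d=N-m$:
\begin{enumerate}
\item[(i)] $d\ge9m^2\log_2(2m)$;
\item[(ii)] every prime power dividing $N$ is less than $m$, and $\gcd(N,m+1)=1$;
\item[(iii)] for each prime $p\mid m-1$, every power of $p$ dividing $n(n-1)$ is less than $m$.
\end{enumerate}
\end{defn}

Statements like the next lemma are classical in the local theory of the Hilbert--Kamke problem (cf.\ \cite[Chapter 8]{ACK}).

\begin{lem}\label{onto}
If $p>2m$ is prime and $d\ge9m^2\log_2(2m)$, then $\Psi\colon\F_p^d\to\F_p^m$ is surjective.
\end{lem}

\begin{proof}
Put $L=\lceil4m\log_2(2m)\rceil$, so that $2mL\le d$. Write $v(x)=(x,x^2,\ldots,x^m)$. Since $v(0)=0$, it suffices to express every element of $\F_p^m$ as a sum of $L$ vectors $rv(x)$ with $0\le r<2m$.

Choose $x\in\F_p$ uniformly at random, and choose $r$ independently as described below. The nontrivial Fourier coefficients of the distribution of $rv(x)$ are the expected values of $\exp(2\pi i\,rf(x)/p)$, where $f$ is a nonzero polynomial of degree at most $m$ with $f(0)=0$. Suppose these have modulus at most $\beta$. By Fourier inversion, a sum of $L$ independent copies of $rv(x)$ takes each value with probability at least $p^{-m}(1-(p^m-1)\beta^L)$. So it is enough to achieve $p^m\beta^L\le1$.

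If $p\le4m^2$, take $r$ uniform in $\{0,\ldots,2m-1\}$. Let $\phi(y)$ be the expected value of $\exp(2\pi i\,ry/p)$. Parseval's identity gives $\sum_{y\in\F_p}|\phi(y)|^2=p/(2m)$. As $f$ takes each value at most $m$ times,
\[
\Bigl|\frac1p\sum_x\phi(f(x))\Bigr|^2\le\frac mp\sum_y|\phi(y)|^2=\frac12.
\]
With $\beta=2^{-1/2}$ we have $\beta^L\le(2m)^{-2m}\le p^{-m}$.

If $p>4m^2$, take $r=1$. Weil's bound $|\sum_x\exp(2\pi if(x)/p)|\le(m-1)\sqrt p$ \cite[Theorem 5.38]{LN} allows $\beta=m/\sqrt p$. Since $L\ge2m$, we get $p^m\beta^L\le(2m)^{2m}2^{-L}\le1$.
\end{proof}

\begin{lem}\label{padic}
If $m$ is admissible for $n$, then $F(a)=1$ has a solution in $\Z_p^d$ for every prime $p$.
\end{lem}

\begin{proof}
\emph{Case 1: $p\ne m$ and $p\not\equiv1\pmod m$.} Every unit of $\Z_p$ is an $m$th power, so by homogeneity it suffices to find a value of $F$ prime to $p$. By Lemma \ref{values}, such a value exists if $p\nmid(m-1)N$, or if $p\nmid(m+1-i)\binom Ni$ for some $2\le i\le m$. When $p\mid(m-1)N$, we find such an $i$ using Lucas's theorem.

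If $p\mid N$, then by (ii) the largest power of $p$ dividing $N$ will serve as $i$. Suppose instead that $p\nmid N$ and $p\mid m-1$, so that $m+1-i\equiv2-i\pmod p$. Let $q$ be the largest power of $p$ dividing $n(n-1)$. By (iii), $q<m$.
\begin{itemize}
\item If $p=2$, then $N\equiv q+1\pmod{2q}$, and we take $i=q+1$.
\item If $p$ is odd and $q>1$, then $N$ is $1+qu$ or $2+qu$ with $p\nmid u$, and we take $i=q$.
\item If $q=1$, then $p\nmid N(N-1)(N-2)$, and we take $i=3$.
\end{itemize}

\emph{Case 2: $p=m$.} By (ii), $p\nmid N$. Taking $r=m$ in \eqref{der} gives
\[
F(\mathbf 1_m)=\partial_1F(\mathbf 1_m)\equiv-N\binom{2m-1}{m-1}\equiv-N\pmod p.
\]
Choose an integer $t$ with $-Nt\equiv1\pmod p$. Since $t^m\equiv t$, we have $F(t\mathbf 1_m)\equiv1$ and $\partial_1F(t\mathbf 1_m)\not\equiv0\pmod p$. Hensel's lemma gives a solution.

\emph{Case 3: $p\equiv1\pmod m$.} Here $p>2m$, so $p\nmid N$ and every $z_\lambda$ in \eqref{Phi} is prime to $p$. We claim that $\Phi$ takes the value $1$ on $\F_p^m$. If $p\mid n$, then $d+w_m\equiv1-m\not\equiv0\pmod p$, so we can solve for $P_m$. Suppose $p\nmid n$. Since $m\ge5$, the terms of $\Phi$ involving $P_{m-2}$ are $(\gamma_1P_2+\gamma_2P_1^2)P_{m-2}$, where $\gamma_1$ and $\gamma_2$ are unit multiples of
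\[
d+w_{m-2}+w_2\qquad\text{and}\qquad d+w_{m-2}+2w_1.
\]
These two integers differ by $w_2-2w_1=nN\not\equiv0\pmod p$. So we can make $\gamma_1P_2+\gamma_2P_1^2$ nonzero and solve for $P_{m-2}$. This proves the claim.

By Lemma \ref{onto}, there is $a$ with $F(a)\equiv1\pmod p$. Euler's identity shows that some $\partial_iF(a)$ is prime to $p$, and Hensel's lemma applies.
\end{proof}

The global step uses the following asymptotic formula. Here $e(u)=\exp(2\pi iu)$ and $v(x)=(x,x^2,\ldots,x^m)$.

\begin{thm}[{see \cite[Theorem 1.1 and the remark following it]{Wooley}}]\label{HK}
Fix $m\ge3$ and $d\ge m(m+1)$. For $\theta\in\mathbb R^m$ and $P\in\Z^m$ put
\begin{align*}
J(\theta)&=\int_{\mathbb R^m}\Bigl(\int_0^1e(\beta\cdot v(x))\,dx\Bigr)^de(-\beta\cdot\theta)\,d\beta,\\
\mathfrak S(P)&=\sum_{q\ge1}\ \sum_{\substack{u\in(\Z/q)^m\\\gcd(q,u_1,\ldots,u_m)=1}}\Bigl(\frac1q\sum_{x=1}^qe\bigl(u\cdot v(x)/q\bigr)\Bigr)^de(-u\cdot P/q).
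\end{align*}
The integral and the double series converge absolutely. If $P_1,\ldots,P_m$ are sufficiently large positive integers and $T=\max_jP_j^{1/j}$, then the number of $a\in\Z_{\ge0}^d$ with $\Psi(a)=P$ is
\[
\bigl(J(P_1/T,\ldots,P_m/T^m)\,\mathfrak S(P)+o(1)\bigr)\,T^{d-m(m+1)/2}.
\]
\end{thm}

\begin{thm}\label{adm}
If some prime $m$ is admissible for the even integer $n$, then $\rho(n)=2$.
\end{thm}

\begin{proof}
By (ii), $N$ is not a prime power. So $\rho(n)\ge2$ and $g_n=1$, and it suffices to solve $F(a)=1$ in integers. We construct large $P\in\Z^m$ with $\Phi(P)=1$ for which $J$ and $\mathfrak S$ in Theorem \ref{HK} stay bounded away from zero.

We begin with some standard consequences of absolute convergence. By Fourier inversion, $J$ is a continuous density for the image under $\Psi$ of Lebesgue measure on $[0,1]^d$. Likewise $\mathfrak S=\prod_p\sigma_p$, where $\sigma_p$, the sum of the terms with $q=1,p,p^2,\ldots$, is a continuous density on $\Z_p^m$ for the image under $\Psi$ of Haar measure on $\Z_p^d$. Moreover $\sum_p\sup|\sigma_p-1|<\infty$. By the Vandermonde determinant, $\Psi$ is a submersion at any point $a$ with distinct coordinates. If such a point lies in $(0,1)^d$ or in $\Z_p^d$, then near $\Psi(a)$ the image measure dominates a positive multiple of Lebesgue or Haar measure. The corresponding density is therefore positive at $\Psi(a)$.

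Choose a finite set $S$ of primes with $\sum_{p\notin S}\sup|\sigma_p-1|\le\frac12$, so that $\prod_{p\notin S}\sigma_p\ge\frac12$ on $\Z^m$. Write $\Phi=\kappa P_m+G$ as in Lemma \ref{power}, and enlarge $S$ so that the polynomial $(1-G)/\kappa$ has $p$-integral coefficients for all $p\notin S$.

For $p\in S$, Lemma \ref{padic} gives $a^{(p)}\in\Z_p^d$ with $F(a^{(p)})=1$. We may assume that its coordinates are distinct. Indeed, after a small perturbation making them distinct, the value of $F$ is close to $1$. It is then the $m$th power of a unit, and we divide the vector by that unit. Hence $\sigma_p$ is bounded below by a positive constant on a neighborhood $U_p\subseteq\Z_p^m$ of $\Psi(a^{(p)})$.

For $P'\in\Z^{m-1}$, put $P_m=(1-G(P'))/\kappa$ and $P=(P',P_m)$, so that $\Phi(P)=1$. Since also $\Phi(\Psi(a^{(p)}))=1$, we have $P\in U_p$ whenever $P'$ is $p$-adically close to the first $m-1$ coordinates of $\Psi(a^{(p)})$. By the Chinese remainder theorem, this holds for all $p\in S$ when $P'$ lies in a suitable coset $\Lambda$ of a finite-index subgroup of $\Z^{m-1}$. For $P'\in\Lambda$, the rational number $P_m$ is integral at every prime. Thus $P\in\Z^m$, and $\mathfrak S(P)$ is bounded below by a positive constant independent of $P'$.

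Finally, let $\zeta_i=2i/(d(d+1))$ for $1\le i\le d$, and let $\theta=\Psi(\zeta)$. Then $\theta_1=1$, $0<\theta_j<1$ for $j\ge2$, and $J(\theta)>0$. The vector $-\zeta$ is a translate of a permutation of $\zeta$, and $m$ is odd. Hence $\Phi(\theta)=F(\zeta)=0$. As $t\to\infty$, choose $P'\in\Lambda$ with $P_j=t^j\theta_j+O(1)$ for $j<m$. Since $G$ is homogeneous of weight $m$ when $P_j$ has weight $j$,
\[
P_m/t^m\longrightarrow-G(\theta_1,\ldots,\theta_{m-1})/\kappa=\theta_m.
\]
Thus $T/t\to1$ and $J(P_1/T,\ldots,P_m/T^m)\to J(\theta)>0$. For large $t$, Theorem \ref{HK} gives $a\in\Z^d$ with $\Psi(a)=P$, and then $F(a)=\Phi(P)=1$.
\end{proof}

\begin{example}
Let $n=51\,050$, so that $N=3\cdot7\cdot11\cdot13\cdot17$. The prime $19$ is admissible. Hence $\alpha_n$ is represented by a projectivized sum of line bundles over $\CP^{19}$.
\end{example}

It remains to count the dimensions that have an admissible prime. We use the prime number theorem in a fixed arithmetic progression and two further standard results; all three are in \cite{MV}. The Brun--Titchmarsh inequality says that for $q<y$, a reduced class modulo $q$ contains at most $2y/(\varphi(q)\log(y/q))$ primes of $(y,2y]$. Dickman's theorem implies that if $\log x/\log y\to2$, then $(1-\log2+o(1))x$ positive integers up to $x$ have no prime factor exceeding $y$.

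\begin{proof}[Proof of Theorem \ref{C}]
Fix an integer $z\ge2$, and let $W$ be the product of the primes up to $z$. Let $x$ be large and put $y=x^{1/2}/\log x$.

Consider the primes $m\in(y,2y]$ with $m\equiv1\pmod W$. There are $(1+o(1))y/(\varphi(W)\log y)$ of them, and for none of them does an odd prime $p\le z$ divide $m+1$. For $z<p\le y^{1/2}$, the proportion with $p\mid m+1$ is at most $(4+o(1))/(p-1)$, uniformly in $p$, by the Brun--Titchmarsh inequality. At most two primes exceeding $y^{1/2}$ divide any one $m+1$. Since $\sum_{p>z}1/(p(p-1))\le1/z$, averaging shows that one of these primes $m$ satisfies
\[
\sum_{p\mid m+1,\ p>2}\frac1p\le\frac5z.
\]

Fix this $m$ and consider odd $N=n+1\in(x,2x]$. Condition (i) holds for all of them when $x$ is large. Dickman's theorem, applied at $2x$, $x$ and $x/2$, shows that $(1-\log2+o(1))x/2$ of them have no prime factor exceeding $y$. From these we discard three sets.
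\begin{itemize}
\item Those divisible by some $p^e>y$ with $e\ge2$. There are $o(x)$, because $\sum_p\sum_{e\ge2}p^{-e}$ converges.
\item Those not coprime to $m+1$. There are at most $5x/z+O(\log x)$.
\item Those violating (iii). Each of the $O(\log x)$ primes dividing $m-1$ accounts for at most $2(x/m+1)$ values, so there are $o(x)$.
\end{itemize}
The prime $m$ is admissible for every remaining $n$. By Theorem \ref{adm}, the proportion of odd $N\in(x,2x]$ with $\rho(N-1)=2$ is at least $1-\log2-10/z-o(1)$. Sum over dyadic intervals and let $z\to\infty$.
\end{proof}

\section{Conclusion}

Three is the least integer that bounds the Picard numbers of a full sequence of smooth projective toric generators of $\Omega_*^U$. The proof neither uses nor settles the number-theoretic conjecture in \cite[Section 5]{Wilfong}. That conjecture concerns the value of $F$ at the single point $-\mathbf 1_1$, and the freedom to vary $a$ and $b$ makes it unnecessary here.

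The exact value of $\rho(n)$ is now known for every odd $n$ and for a positive proportion of even $n$. We have not determined it for all even $n$, and $n=14$ is the first case that our results leave open. In each remaining case $\rho(n)$ is two or three. By Theorem \ref{Klein} and Lemmas \ref{push} and \ref{evenm}, it is two precisely when $F_{m,n+1-m}$ represents $g_n$ for some odd $m$. The method of Section 5 needs $m$ to exceed the prime power divisors of $n+1$, and it needs more than $m^2$ variables. A different idea is therefore required when $n+1$ has a prime factor larger than $\sqrt n$.

\end{document}
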